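\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\title[Polyconvex integrals of the Hessian]{The sharp Sobolev exponent for lower semicontinuity of polyconvex integrals of the Hessian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\er{\mathbb R}
\def\rn{\mathbb R^n}
\def\ep{\varepsilon}
\def\E{\mathcal E}
\def\LL{\mathcal L}
\def\HH{\mathcal H}
\def\jb#1{\langle #1\rangle}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{abstract}
Let $\Omega\subset\rn$, $n\ge3$, be bounded and open. We prove that all nonnegative polyconvex integrals of the Hessian are lower semicontinuous along smooth sequences converging weakly in $W^{2,p}(\Omega)$ if and only if $p\ge n-2$. The same exponent governs the weak closedness of the Monge--Amp\`ere equation without convexity. It is smaller by one than the sharp exponent for general gradients, and it lies below the threshold $n^2/(n+2)$ for the distributional Hessian determinant.
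\end{abstract}
\maketitle

\section{Introduction}

Polyconvex energies, introduced in nonlinear elasticity by Ball \cite{Ball}, are convex functions of the minors of a derivative. Let $\Omega\subset\rn$ be bounded and open and let $f\ge0$ be polyconvex. The inequality
\begin{equation}\label{first}
\int_\Omega f(DF)\,dx\le\liminf_{j\to\infty}\int_\Omega f(DF_j)\,dx
\end{equation}
holds if $F_j\to F$ weakly in $W^{1,n}(\Omega,\rn)$. In $W^{1,p}$ with $p<n$ it is destroyed by cavitation \cite{BM}. One therefore requires the maps $F_j$ to be regular, say of class $W^{1,n}_{\rm loc}$, and asks how small $p$ can be. The answer is known. Marcellini \cite{Mar} reached $p>n^2/(n+1)$, and Dacorogna and Marcellini \cite{DMar} reached $p>n-1$. The case $p=n-1$ was settled in \cite{DS}, \cite{CDM}, \cite{FH}; see \cite{FFL}, \cite{DDF} for more general integrands. Mal\'y \cite{Mal} showed that \eqref{first} fails for $p<n-1$.

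Here we treat the second order problem. For which $p$ do we have
\begin{equation}\label{lsc}
\int_\Omega f(D^2u)\,dx\le\liminf_{j\to\infty}\int_\Omega f(D^2u_j)\,dx
\end{equation}
whenever regular scalar functions $u_j$ converge to $u$ weakly in $W^{2,p}$? The model case $f=|\det|$ is the total variation of the Monge--Amp\`ere operator. The symmetry of the Hessian allows two integrations by parts in the determinant. As a result the Hessian minors converge as distributions, and \eqref{lsc} holds, if
$$
p>\frac{n^2}{n+2}=n-2+\frac4{n+2}.
$$
For the distributional determinant this exponent cannot be lowered. We refer to Dacorogna and Murat \cite{DMur}, to Fonseca and Mal\'y \cite{FMa}, who also studied the associated relaxation, and to Baer and Jerison \cite{BJ} for the optimal Besov space. On the negative side, the counterexample of \cite{Mal} cannot be carried out with gradient maps, since $n^2/(n+2)<n-1$ for $n\ge3$. To our knowledge, the sharp exponent in \eqref{lsc} has not been found in any dimension $n\ge3$. We show that it is $n-2$.

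\begin{thm}\label{t:lsc}
Let $n\ge3$ and let $f$ be a polyconvex function on the symmetric $n\times n$ matrices with values in $[0,\infty]$. If $u_j\in W^{2,n}_{\rm loc}(\Omega)$ and $u_j\to u$ weakly in $W^{2,n-2}(\Omega)$, then \eqref{lsc} holds.
\end{thm}

No growth or coercivity condition is imposed on $f$. For $n=3$ the theorem covers every $p\ge1$. In higher dimensions it is complemented by the following example.

\begin{thm}\label{t:ex}
Let $n\ge4$ and $u(x)=x_1x_2+\frac12(x_3^2+\dots+x_n^2)$, so that $\det D^2u=-1$. There are functions $u_j\in C^\infty(\overline\Omega)$ with uniformly bounded gradients such that $u_j\to u$ uniformly, $u_j\to u$ weakly in $W^{2,p}(\Omega)$ for every $1\le p<n-2$, and
$$
\int_\Omega|\det D^2u_j|\,dx\to0 .
$$
\end{thm}

\begin{remark}
Two integrations by parts turn $\int\eta\det D^2v$ into an integral of size $\int|Dv|^2|D^2v|^{n-2}$. The obstacle to Theorem \ref{t:lsc} is the factor $|Dv|^2$. In the first order theory large values are removed by truncating the map, but a truncated gradient is no longer a gradient. We use instead the projective covariance of the Hessian determinant. Averaging over oblique projections of the graph, we construct weights which decay in $Dv$ and still allow both integrations by parts. The algebra is expressed through Rumin's differential \cite{Rum}. The passage to the limit uses the blow-up method of Fonseca and M\"uller \cite{FMu}.
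\end{remark}

\begin{remark}
The proof of Theorem \ref{t:ex} first moves the determinant onto a small set at a bounded cost in $W^{2,p}$. This technique is due to Ball and Murat \cite{BM} for Jacobians, and to Liu and Mal\'y \cite{LM} and Liu, Mal\'y and Pakzad \cite{LMP} for Hessian minors. By \cite[Theorem 1.1]{LMP}, the assumption $u_j\in W^{2,n}_{\rm loc}$ cannot be dropped from Theorem \ref{t:lsc}. Along smooth sequences, concentration alone does not reduce $\int|\det D^2u_j|$. The additional step is to remove the concentrated mass by a zigzag along two-dimensional sheets.
\end{remark}

Theorem \ref{t:lsc} also gives a closure property of the Monge--Amp\`ere equation. By Theorem \ref{t:ex}, it fails for $p<n-2$.

\begin{corollary}\label{c:MA}
Let $u_j,u$ be as in Theorem \ref{t:lsc}. If $\det D^2u_j\to g$ weakly in $L^1(\Omega)$, then $\det D^2u=g$ almost everywhere.
\end{corollary}

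We do not consider integrands that depend on $u$ or $Du$. For $n=3$ the proof uses weak convergence in $W^{2,1}$, and not merely boundedness.

\section{Preliminaries}

We write $\jb\xi=(1+|\xi|^2)^{1/2}$. The open cube with center $x$ and side $2r$ is $Q(x,r)$, and $Q_0=Q(0,1)$. For a symmetric matrix $A$ we put $q_A(x)=\frac12Ax\cdot x$.

\subsection{Minors}
A \textit{null Lagrangian of order at most $l$} is a constant plus a linear combination of minors of orders at most $l$. A function $f$ is \textit{polyconvex} if it is a lower semicontinuous convex function of the vector of all minors. It is then the supremum of countably many null Lagrangians.

We use the following classical fact, see \cite[Chapter 8]{Dac}. If maps $F_k$ are bounded in $W^{1,l}$ and converge in $L^1$ to a smooth map $F$, then the minors of $DF_k$ of order $l$ converge to those of $DF$ as distributions.

\subsection{The error functional}
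For $\zeta\in\rn$ let
$$
\theta(\zeta)=|\zeta|^2\jb\zeta^{-2}\quad(n=3),\qquad
\theta(\zeta)=|\zeta|^2\jb\zeta^{-5/2}\quad(n\ge4).
$$
Then $\theta\le1$, and
\begin{equation}\label{theta}
|\zeta|^2\int_0^1\jb{s\zeta}^{-5/2}ds\le C|\zeta|,\qquad
|\zeta|^2\int_0^1s^{n-2}\jb{s\zeta}^{-5/2}ds\le C\theta(\zeta).
\end{equation}
The second estimate follows from the substitution $r=s|\zeta|$ if $n=3$, and from $\jb{s\zeta}\ge s\jb\zeta$ if $n\ge4$. We set
$$
\E(w)=\int_{Q_0}\bigl(|Dw|+\theta(Dw)|D^2w|^{n-2}\bigr)\,dx .
$$

\subsection{Forms on the space of jets}
On $\rn\times\er\times\rn$, with coordinates $(x,t,\xi)$, let
$$
X_i=\partial_{x_i}+\xi_i\partial_t,\qquad \alpha=dt-\xi\cdot dx,\qquad d\xi=d\xi_1\wedge\dots\wedge d\xi_n ,
$$
and let $\sigma_i$ be the contraction of $d\xi$ with $\partial_{\xi_i}$. For a smooth function $\phi$ put
$$
\LL\phi=\partial_t\phi+\sum_i\partial_{\xi_i}X_i\phi,\qquad
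\omega_\phi=\phi\,d\xi-\alpha\wedge\sum_iX_i\phi\,\sigma_i .
$$
We have $d\alpha=\sum dx_i\wedge d\xi_i$, $d\xi_j\wedge\sigma_i=\delta_{ij}d\xi$, and
$$
d\phi=\sum_i X_i\phi\,dx_i+\partial_t\phi\,\alpha+\sum_i\partial_{\xi_i}\phi\,d\xi_i.
$$
Therefore
\begin{equation}\label{rumin}
d\omega_\phi=\alpha\wedge\Bigl(\LL\phi\,d\xi+\sum_{i,j}X_jX_i\phi\;dx_j\wedge\sigma_i\Bigr).
\end{equation}
If $\phi$ solves $\LL\phi=0$, then so does $\phi(x,\lambda t,\lambda\xi)$ for every $\lambda>0$.

\section{The basic weights}

\begin{lemma}\label{l:weight}
There are $R_0\ge1$ and a linear map $\eta\mapsto\Phi[\eta]$ from $C^\infty(\rn)$ to $C^\infty(\rn\times\er\times\rn)$ with the following properties, where $C=C(n)$.
\begin{enumerate}
\item[(a)] $\LL\Phi[\eta]=0$.
\item[(b)] $\Phi[\eta](x,t,\xi)$ depends only on the values of $\eta$ in $\overline B(x,R_0|t|)$. For $h>0$,
$$
\Phi\bigl[\eta\bigl(\tfrac{\cdot-x_0}h\bigr)\bigr](x,t,\xi)=\Phi[\eta]\bigl(\tfrac{x-x_0}h,\tfrac th,\xi\bigr).
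$$
\item[(c)] The function $\psi=\Phi[1]$ depends only on $\xi$, and
$$
C^{-1}\jb\xi^{-5/2}\le\psi(\xi)\le C\jb\xi^{-5/2}.
$$
\item[(d)] If $\eta$ is supported in $Q(0,2)$, then for $x\in\overline Q_0$, $t\in\er$ and $|\beta|\le2$,
$$
|\partial_{x,t}^\beta\Phi[\eta](x,t,\xi)|\le C\|\eta\|_{C^{n+3}}\,\psi(\xi).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
{\sc Step 1.} Consider the distribution
$$
K(s)=(s+i0)^{-n-1}=\frac{(-1)^n}{n!}\frac{d^n}{ds^n}\Bigl(\mathrm{p.v.}\frac1s-i\pi\delta\Bigr).
$$
It is smooth away from $0$, has order at most $n+1$, and is homogeneous of degree $-n-1$. Thus $sK'=-(n+1)K$. For $\Psi\in C_c^\infty(\rn)$ put
$$
T\Psi(\xi)=\int_{\rn}K(1-\xi\cdot b)\,\Psi(b)\,db .
$$
The function $b\mapsto1-\xi\cdot b$ has no critical zeros. Hence the integral is a well defined distributional pairing, it is smooth in $\xi$ and in any parameters of $\Psi$, and it can be differentiated under the integral sign, see \cite[Chapter VI]{Hor}. For $|e|=1$ and $r>0$, homogeneity gives
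\begin{equation}\label{radon}
T\Psi(e/r)=r^{n+1}(K*\mathcal R_e\Psi)(r),\qquad
\mathcal R_e\Psi(s)=\int_{\{e\cdot b=s\}}\Psi\,d\HH^{n-1}.
\end{equation}
If $\Psi$ is supported in $B(0,R)$, we obtain
\begin{equation}\label{decay}
|T\Psi(\xi)|\le C(n,R)\|\Psi\|_{C^{n+1}}\jb\xi^{-n-1}.
\end{equation}
Indeed, this is clear for $|\xi|\le1/(2R)$, and otherwise it follows from \eqref{radon}.

{\sc Step 2.} We find a complex valued $\rho\in C_c^\infty(\rn)$ such that
\begin{equation}\label{pos}
\operatorname{Re}T\rho(\xi)\ge c\jb\xi^{-n-1},\qquad c>0.
\end{equation}
Write $\mathsf Hg=(\mathrm{p.v.}\frac1s)*g$. Let $g_1\ge0$ be smooth, even, not identically zero, and supported in $\{1\le|s|\le2\}$. The function $G=-\mathsf H(g_1\sgn)$ is smooth and even. Since $g_1\sgn$ has mean zero, $G^{(k)}(r)=O(r^{-k-2})$ as $r\to\infty$. For $r\ge0$,
$$
\mathsf Hg_1(r)+G(r)=P(r):=2\int_1^2\frac{g_1(s)}{r+s}\,ds,
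$$
and $(-1)^nP^{(n)}(r)\ge c(1+r)^{-n-1}$.

Let $\chi\in C_c^\infty(\er)$ be even with $\chi=1$ on $[-1,1]$, and put $g_2(r)=\chi(r/R)G(r)$ with $R\ge4$. The $n$-th derivative of $G-g_2$ vanishes on $[0,R]$ and is bounded by $Cr^{-n-2}$, uniformly in $R$. Fixing $R$ large, we get
\begin{equation}\label{pos1}
(-1)^n(\mathsf Hg_1+g_2)^{(n)}(r)\ge\tfrac c2(1+r)^{-n-1},\qquad r\ge0 .
\end{equation}
The function $g=g_1+ig_2/\pi$ is even and belongs to $C_c^\infty(\er)$. Define $\rho$ by $\hat\rho(y)=\hat g(|y|)$. This extends to an entire function of exponential type and decays rapidly on $\rn$. By the Paley--Wiener--Schwartz theorem, $\rho$ is smooth and supported in some ball $B(0,R_0)$. Moreover $\mathcal R_e\rho=g$ for all $e$. Since
$$
\operatorname{Re}(K*g)=\frac{(-1)^n}{n!}(\mathsf Hg_1+g_2)^{(n)},
$$
\eqref{radon} and \eqref{pos1} give \eqref{pos}.

{\sc Step 3.} Define
\begin{align*}
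\Phi_0[\eta](x,t,\xi)&=\operatorname{Re}\int_{\rn}K(1-\xi\cdot b)\,\rho(b)\,\eta(x-tb)\,db,\\
\Phi[\eta](x,t,\xi)&=\int_0^1\lambda^{3/2}\,\Phi_0[\eta](x,\lambda t,\lambda\xi)\,d\lambda .
\end{align*}
Property (b) is immediate. For (a), let $s=1-\xi\cdot b$ and $\phi=\eta(x-tb)K(s)$. Then
$$
X_i\phi=(\partial_i\eta-\xi_i\,b\cdot D\eta)K(s),
$$
and so
$$
\sum_i\partial_{\xi_i}X_i\phi=(b\cdot D\eta)\bigl(-nK(s)-sK'(s)\bigr)=(b\cdot D\eta)K(s)=-\partial_t\phi .
$$
Hence $\LL\Phi_0[\eta]=0$, and (a) follows. For $k>5/2$ we have
\begin{equation}\label{super}
C^{-1}\jb\xi^{-5/2}\le\int_0^1\lambda^{3/2}\jb{\lambda\xi}^{-k}d\lambda\le C\jb\xi^{-5/2}.
\end{equation}
Thus (c) follows from \eqref{decay} and \eqref{pos}.

For (d), note that $\partial^\beta_{x,t}\Phi_0[\eta]$ is a finite sum of terms $\operatorname{Re}T[\tilde\rho\,\tilde\eta(x-t\,\cdot)](\xi)$. Here $\tilde\rho$ is $\rho$ times a monomial, and $\tilde\eta$ is a derivative of $\eta$ of order at most two. For $|t|\le1$ we apply \eqref{decay} directly. For $|t|>1$ we write
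$$
T[\tilde\rho\,\tilde\eta(x-t\,\cdot)](\xi)=|t|^{-n}\,T[\tilde\rho(\cdot/t)\,\tilde\eta(x-\cdot)](\xi/t).
$$
The last test function is supported in $Q(0,3)$, and $|t|^{-n}\jb{\xi/t}^{-n}\le\jb\xi^{-n}$. In both cases \eqref{decay} gives the bound $C\|\eta\|_{C^{n+3}}\jb\xi^{-n}$. Now use \eqref{super} with $k=n\ge3$.
\end{proof}

\section{Comparison with a quadratic function}

We write $\psi_L(\xi)=\psi(\xi/L)$. The following estimate is the core of the paper.

\begin{lemma}\label{l:main}
Let $\eta\in C_c^\infty(Q_0)$, $E\ge1$ and $\tau>0$. There are $L\ge1$ and $C$, depending only on $n,\eta,E,\tau$, with the following property. If $v\in W^{2,n}(Q_0)$, $A$ is symmetric, $\|v\|_{W^{2,n-2}(Q_0)}\le E$ and $|A|\le E$, then
\begin{multline}\label{main}
\Bigl|\int_{Q_0}\eta\,\psi_L(Dv)\det D^2v\,dx-\det A\int_{Q_0}\eta\,\psi_L(Ax)\,dx\Bigr|\\
\le\tau\int_{Q_0}\psi_L(Dv)|\det D^2v|\,dx+\tau|\det A|+C\,\E(v-q_A).
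\end{multline}
\end{lemma}

\subsection{Outline}
All terms in \eqref{main} are continuous on $W^{2,n}(Q_0)$. After doubling $E$ we may thus assume that $v\in C^\infty(\overline Q_0)$. Put $w=v-q_A$.

We replace $\eta\psi_L$ by a solution of $\LL\phi=0$ and deform $Dv$ to $Dq_A$. By \eqref{rumin}, only $n-2$ second derivatives of $v$ enter the resulting error. A solution $\Phi[\eta]$ approximates the desired weight only at bounded heights, and $v$ has no uniform bound if $n\le4$. We therefore glue local solutions along a grid on which $v$ is bounded.

\subsection{The grid}
Let $h\in(0,1)$ be so small that $\eta$ is supported in $Q(0,1-4h)$. It will be decreased below, depending only on $n,\eta,\tau$. By Fubini's theorem there are $c_1,\dots,c_n$ such that the $W^{2,n-2}$ norm of $v$ on each slice
$$
Q_0\cap\{x_i=c_i+2hk\},\qquad k\in\mathbb Z,
$$
is bounded in terms of $n,h,E$. In dimension $n-1$ the space $W^{2,n-2}$ embeds into $L^\infty$. (For $n=3$ this is the embedding of $W^{2,1}$ in the plane.) So $|v|\le M=M(n,h,E)$ on all these slices.

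Let $\mathcal Q$ be the family of those cubes $Q=Q(x_Q,h)$ of the grid whose closures lie in $Q_0$. Set
$$
L=4R_0(M+1)/h .
$$
Fix $\chi\in C_c^\infty(Q(0,2))$ with $\chi=1$ on $Q(0,3/2)$, and define
\begin{align*}
\eta_Q(x)&=\eta(x_Q)+\chi\bigl(\tfrac{x-x_Q}h\bigr)\bigl(\eta(x)-\eta(x_Q)\bigr),\\
\phi_Q(x,t,\xi)&=\Phi[\eta_Q](x,t/L,\xi/L).
\end{align*}
Then $\LL\phi_Q=0$. The function $y\mapsto\eta_Q(x_Q+hy)-\eta(x_Q)$ is supported in $Q(0,2)$ and has $C^{n+3}$ norm at most $C(n,\eta)h$. By Lemma \ref{l:weight}(b),(d), for $x\in\overline Q$ and all $t,\xi$,
\begin{align}
|\phi_Q(x,t,\xi)-\eta(x)\psi_L(\xi)|&\le C_1h\,\psi_L(\xi),\label{close}\\
|\partial_{x,t}^\beta\phi_Q(x,t,\xi)|&\le C\jb\xi^{-5/2},\qquad|\beta|\le2.\label{deriv}
\end{align}
Here $C_1$ depends only on $n$ and $\eta$, while $C$ may also depend on $h$ and $L$.

Finally, $\eta_Q=\eta$ on $Q(x_Q,3h/2)$. By Lemma \ref{l:weight}(b) and the choice of $L$,
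\begin{equation}\label{match}
\phi_Q(x,t,\xi)=\Phi[\eta](x,t/L,\xi/L)
\end{equation}
in a neighborhood of $\overline Q\times[-M,M]\times\rn$. The right hand side does not depend on $Q$. It vanishes near $F\times[-M,M]\times\rn$ whenever $F$ is a face belonging to only one cube of $\mathcal Q$.

\subsection{The homotopy}
Let
$$
H(s,x)=H_s(x)=\bigl(x,\,v(x),\,Ax+sDw(x)\bigr),\qquad 0\le s\le1 .
$$
Then $H^*\alpha=(1-s)\,dw$. Apply Stokes' theorem to $H^*\omega_{\phi_Q}$ on $[0,1]\times Q$ and sum over $Q\in\mathcal Q$. Since $|v|\le M$ on $\partial Q$, \eqref{match} shows that the lateral boundary terms cancel or vanish. Hence
\begin{equation}\label{stokes}
\Bigl|\sum_Q\int_Q\bigl(H_1^*\omega_{\phi_Q}-H_0^*\omega_{\phi_Q}\bigr)\Bigr|
\le\sum_Q\int_{[0,1]\times Q}|H^*d\omega_{\phi_Q}| .
\end{equation}
By \eqref{deriv}, the forms at the two ends are
\begin{equation}\label{ends}
\begin{aligned}
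H_1^*\omega_{\phi_Q}&=\phi_Q(x,v,Dv)\det D^2v\,dx,\\
H_0^*\omega_{\phi_Q}&=\bigl(\phi_Q(x,v,Ax)\det A+O(|Dw|)\bigr)\,dx .
\end{aligned}
\end{equation}

\subsection{The interior term}
Write $w_i=\partial_iw$. By \eqref{rumin},
$$
H^*d\omega_{\phi_Q}=(1-s)\,dw\wedge\sum_{i,j}(X_jX_i\phi_Q)\circ H\;dx_j\wedge H^*\sigma_i .
$$
We have
$$
X_jX_i=\partial_{x_i}\partial_{x_j}+\xi_j\partial_{x_i}\partial_t+\xi_i\partial_{x_j}\partial_t+\xi_i\xi_j\partial_t^2.
$$
Insert $\xi=Ax+sDw$ in the coefficients. This gives
$$
(X_jX_i\phi_Q)\circ H=a_{ij}+b_iw_j+b'_jw_i
$$
with some functions $b_i,b_j'$, where $|a_{ij}|\le C\jb{sDw}^{-5/2}$ by \eqref{deriv}.

The terms $b_iw_j$ do not contribute, because $dw\wedge\sum_jw_j\,dx_j=0$. For the terms $b_j'w_i$, note that only the part of $H^*\sigma_i$ containing $ds$ matters. That part is obtained by contracting $\sigma_i$ with the vector $V=\sum_kw_k\partial_{\xi_k}$. Since $\sum_iw_i\sigma_i$ is itself the contraction of $d\xi$ with $V$, these terms vanish too.

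Only $a_{ij}$ remains. The part of $H^*\sigma_i$ containing $ds$ is bounded by $C|Dw|(1+s|D^2w|)^{n-2}$. Thus
$$
|H^*d\omega_{\phi_Q}|\le C|Dw|^2\jb{sDw}^{-5/2}\bigl(1+s^{n-2}|D^2w|^{n-2}\bigr).
$$
By \eqref{theta}, the right hand side of \eqref{stokes} is at most $C\E(w)$.

Combining this with \eqref{ends} and \eqref{close}, we obtain \eqref{main}, provided that $h$ was chosen with $C_1h(1+2^n\sup\psi)\le\tau$. This proves Lemma \ref{l:main}. \qed

\section{The one-sided estimate}

A bound on a polyconvex integral may control only one sign of the determinant. The positivity of $\psi$ lets us recover the other sign.

\begin{lemma}\label{l:oneside}
Let $\beta\ne0$ and $v\in W^{2,n}_{\rm loc}(\Omega)$. Suppose that
$$
\|v\|_{W^{2,n-2}(\Omega)}\le E,\qquad\int_\Omega(\beta\det D^2v)^+dx\le E.
$$
Then for every compact $Z\subset\Omega$,
$$
\int_Z\jb{Dv}^{-5/2}|\det D^2v|\,dx\le C(n,\beta,E,Z,\Omega).
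$$
\end{lemma}

\begin{proof}
Dividing $v$ by a constant, we may assume that $\beta=\pm1$ and $E=1$. Fix $\eta\in C_c^\infty(Q_0)$ with $0\le\eta\le1$ and $\eta=1$ on $Q(0,1/2)$. Let $\tau>0$, and let $L$ be given by Lemma \ref{l:main}. Choose an open set $\Omega'$ with $Z\subset\Omega'\subset\subset\Omega$. Call $(x,r)$ admissible if $r\le1$ and $Q(x,2r)\subset\Omega'$, and put
$$
m(x,r)=r^{4n}\int_{Q(x,r)}\psi_L(r^4Dv)|\det D^2v|\,dx' .
$$
The supremum $S$ of $m$ over the admissible pairs is finite, since $\det D^2v\in L^1(\Omega')$.

For an admissible pair let $\tilde v(y)=r^3v(x+ry)$. Since $n/(n-2)\le3$, we have $\|\tilde v\|_{W^{2,n-2}(Q_0)}\le1$, and so $\E(\tilde v)\le C$. Also $\int_{Q_0}(\beta\det D^2\tilde v)^+\le1$. We use the identity $|d|=2(\beta d)^+-\beta d$ and \eqref{main} with $A=0$. This gives
$$
\int_{Q(0,1/2)}\psi_L(D\tilde v)|\det D^2\tilde v|\,dy\le\tau\int_{Q_0}\psi_L(D\tilde v)|\det D^2\tilde v|\,dy+C_\tau .
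$$
The integral on the right equals $m(x,r)$. By Lemma \ref{l:weight}(c), multiplying the argument of $\psi_L$ by a fixed number changes it by a factor bounded independently of $L$. Hence
$$
m(x,r/2)\le C(n)\,\tau\,m(x,r)+C_\tau .
$$

We finish by absorption, as in \cite{Sim}. Divide $Q(x,r)$ into $4^n$ cubes $Q(x_i,r/4)$. The pairs $(x_i,r/2)$ are admissible, so
$$
m(x,r)\le C(n)\sum_im(x_i,r/4)\le C_2(n)\,\tau S+C_\tau .
$$
With $\tau=1/(2C_2(n))$ we get $S\le2C_\tau$. Covering $Z$ by finitely many admissible cubes completes the proof.
\end{proof}

\section{Minors of lower order}

\begin{lemma}\label{l:lower}
Let $v_k\in W^{2,n}(Q_0)$ be bounded in $W^{2,n-2}(Q_0)$, and suppose that $\E(v_k-q_A)\to0$. If $N$ is a null Lagrangian of order at most $n-1$, then
$$
|Q_0|\,N(A)\le\liminf_{k\to\infty}\int_{Q_0}N(D^2v_k)^+dx .
$$
\end{lemma}

\begin{proof}
By approximation we may assume that $w_k=v_k-q_A$ is smooth. For small $\delta>0$ let
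$$
\eta(x)=\min\bigl\{1,\ \delta^{-1}(1-\delta-\max_i|x_i|)^+\bigr\}.
$$
This function is piecewise affine. So $D^2\eta$ is a measure bounded by $C\HH^{n-1}|_\Sigma$, where $\Sigma\subset\overline{Q(0,1-\delta)}$ is a finite union of $(n-1)$-simplices. By Fubini's theorem and Chebyshev's inequality there are $z_k\in Q(0,\delta/2)$ such that, with $\Sigma_k=\Sigma+z_k$,
\begin{equation}\label{good}
\int_{\Sigma_k}|D^2w_k|^{n-2}\le C,\qquad
\int_{\Sigma_k}\bigl(|Dw_k|+\theta(Dw_k)|D^2w_k|^{n-2}\bigr)\to0 .
\end{equation}
We claim that
\begin{equation}\label{faces}
\int_{\Sigma_k}|Dw_k|^2(1+|D^2w_k|)^{n-3}\,d\HH^{n-1}\to0 .
\end{equation}
If $n\ge4$, the embedding $W^{1,n-2}\subset L^{2(n-2)}$ is compact in dimension $n-1$. Then \eqref{good} gives $\|Dw_k\|_{L^{2(n-2)}(\Sigma_k)}\to0$, and \eqref{faces} follows from H\"older's inequality. If $n=3$, the function $(|Dw_k|-1)^+$ tends to zero in $W^{1,1}$ on each triangle by \eqref{good}, and hence in $L^2$. Since $|\zeta|^2\le2|\zeta|+2((|\zeta|-1)^+)^2$, we again obtain \eqref{faces}.

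The difference $N(A+D^2w_k)-N(A)$ is a linear combination of minors of $D^2w_k$ of orders $1\le l\le n-1$. For $l\ge2$, the minor of $D^2w$ with rows $i_1,\dots,i_l$ and columns $j_1,\dots,j_l$ is a constant multiple of the antisymmetrization, in the $i$'s and in the $j$'s, of
$$
\partial_{i_1}\partial_{j_2}\bigl(w_{j_1}w_{i_2}\,w_{i_3j_3}\cdots w_{i_lj_l}\bigr).
$$
Integrate against $\eta_k=\eta(\cdot-z_k)$. By \eqref{faces} the integrals of these minors tend to zero. For $l=1$ the same follows from $\int|Dw_k|\to0$. Thus
$$
N(A)\int\eta\,dx=\lim_k\int\eta_kN(D^2v_k)\,dx\le\liminf_k\int_{Q_0}N(D^2v_k)^+dx .
$$
Now let $\delta\to0$.
\end{proof}

\section{The counterexample}

In this section we prove Theorem \ref{t:ex}. Put $m=n-2\ge2$ and $x=(y,z)\in\er^2\times\er^m$, so that $u=y_1y_2+\frac12|z|^2$. Let $\overline\Omega\subset Q(0,R)$. Constants may depend on $n$ and $R$.

\subsection{The zigzag}
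We first approximate the ruled surface $y_1y_2$ by a smoothed strip of long triangles. Let $\Lambda\in C^\infty(\er)$ satisfy $\Lambda(s)=s^+$ for $|s|\ge1$, and let $P=4(R+2)$. For $|y_1|\le R$ and $0\le y_2\le P$ put
$$
W(y)=P\Lambda\bigl(y_1+y_2-\tfrac P4\bigr)-P\Lambda\bigl(y_2-\tfrac{3P}4\bigr)-\tfrac P2y_2-y_1y_2 .
$$
Near $y_2=0$ this equals $-(y_1+\frac P2)y_2$, and near $y_2=P$ it equals $-(y_1+\frac P2)(y_2-P)$. So $W$ extends smoothly and $P$-periodically in $y_2$. The Hessians of the first two terms have rank at most one and disjoint supports. Therefore $\det D^2(y_1y_2+W)=0$.

For $0<\ell<1$, the function $W_\ell(y)=\ell W(y_1,y_2/\ell)$ then satisfies
\begin{equation}\label{zig}
\det D_y^2(y_1y_2+W_\ell)=0,\qquad|D^kW_\ell|\le C\ell^{1-k},\quad k=0,1,2 .
\end{equation}

\subsection{The construction}
Given $\ep\in(0,1)$, choose disjoint closed balls $\overline B(z_i,R_i)\subset(-R,R)^m$, $i=1,\dots,I$, with $R_i\le\ep$, which cover $(-R,R)^m$ up to a set of measure $\ep$. Let $0<r<\frac14\min R_i$ and $\ell=r/|\log r|<r$. Fix $\chi\in C_c^\infty(B(0,2))$ with $\chi=1$ on $B(0,1)$.

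If $\varrho=|z-z_i|\le R_i$ for some $i$, set
$$
\tilde u=u-\frac{(R_i-\varrho)^2}2+R_i\frac{((r-\varrho)^+)^2}{2r}+\chi\Bigl(\frac{z-z_i}r\Bigr)W_\ell(y).
$$
Elsewhere set $\tilde u=u$. Up to an affine function, over the $i$-th ball we have
\begin{equation}\label{shape}
\tilde u=y_1y_2+R_i\varrho_r+\chi\Bigl(\frac{z-z_i}r\Bigr)W_\ell(y),
\end{equation}
where $\varrho_r=\varrho$ for $\varrho\ge r$, and $\varrho_r=(r^2+\varrho^2)/(2r)$ for $\varrho<r$. Thus $\tilde u\in W^{2,\infty}(Q(0,R))$, $|\tilde u-u|\le C\ep$ and $|D\tilde u|\le C$.

\subsection{The bound in $W^{2,p}$}
The Hessian of $R_i\varrho_r$ is bounded by $CR_i/\varrho$. The Hessian of the last term in \eqref{shape} is bounded by $C/\ell$ and vanishes for $\varrho>2r$. For $1\le p<m$ this gives
\begin{equation}\label{sob}
\int_{Q(0,R)}|D^2\tilde u|^p\,dx\le C_p\Bigl(1+\sum_iR_i^m+Ir^m\ell^{-p}\Bigr),
\end{equation}
and $\sum_iR_i^m\le C$.

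\subsection{The determinant}
Outside the balls the determinant equals $-1$. It vanishes for $2r<\varrho<R_i$, because $D_z^2\varrho$ is singular. It vanishes for $\varrho<r$ by \eqref{zig}, because the variables $y$ and $z$ separate there.

In the layer $r<\varrho<2r$ use the variables $y_1$, $Y=y_2/\ell$ and $Z=(z-z_i)/r$. Then \eqref{shape} reads
$$
\ell\bigl(y_1Y+\chi(Z)W(y_1,Y)\bigr)+R_ir|Z| .
$$
The Hessian in these variables is $\ell S+rS'$, where $S,S'$ are bounded and $S'$ has rank $m-1=n-3$. Its determinant is therefore $O(\ell^3r^{m-1})$. Returning to $x$ divides it by $\ell^2r^{2m}$, and the layer has volume at most $Cr^m$. Consequently
\begin{equation}\label{det}
\int_{Q(0,R)}|\det D^2\tilde u|\,dx\le C\ep+CI\ell/r .
\end{equation}

Choose $r$ so small that $I\ell/r\le\ep$ and $Ir^m\ell^{-(m-\ep)}\le1$. Then mollify $\tilde u$, changing it by at most $\ep$ in $W^{2,n}(\Omega)$ and by so little that \eqref{det} persists on $\Omega$. For $\ep=1/j$ this gives smooth functions $u_j$ with bounded gradients, $u_j\to u$ uniformly, and $\det D^2u_j\to0$ in $L^1(\Omega)$. By \eqref{sob} they are bounded in $W^{2,p}(\Omega)$ for every $p<m$. Since $m\ge2$, they converge weakly in all these spaces, including $p=1$. \qed

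\section{Proof of Theorem \ref{t:lsc}}

We may assume that the lower limit in \eqref{lsc} is a finite limit, and that $f(D^2u_j)\,dx$ converges weakly* to a measure $\mu$. Let $\mu'$ be the density of its absolutely continuous part. It suffices to prove that, for each null Lagrangian $N\le f$,
\begin{equation}\label{goal}
\mu'(a)\ge N(D^2u(a))\qquad\text{for a.e. }a\in\Omega .
\end{equation}
Indeed, then $\mu'\ge f(D^2u)$ a.e., and \eqref{lsc} follows. In proving \eqref{goal} we may shrink $\Omega$ and pass to subsequences. In particular we assume that $u_j\to u$ in $W^{1,1}(\Omega)$.

If $N$ contains the determinant, with coefficient $\beta\neq0$, we normalize it as follows. Its part of order $n-1$ has the form $\beta\,B:\cof X$ with $B$ symmetric. Replace $u_j,u,f,N$ by $u_j+q_B$, $u+q_B$, $f(\cdot-B)$, $N(\cdot-B)$. We can then assume that
\begin{equation}\label{normal}
N=\beta\det+N',\qquad N'\text{ of order at most }n-2 .
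\end{equation}

For $a\in\Omega$ let $A=D^2u(a)$ and
$$
v(y)=v_{j,\ep}(y)=\ep^{-2}\bigl(u_j(a+\ep y)-u(a)-\ep Du(a)\cdot y\bigr).
$$
Let $v_\ep$ be the same expression with $u$ in place of $u_j$. For a.e.\ $a$ we have $v_\ep\to q_A$ in $W^{2,1}_{\rm loc}(\rn)$ as $\ep\to0$. We write $\Lim I_{j,\ep}=c$ if
$$
\lim_{\ep\to0}\limsup_{j\to\infty}|I_{j,\ep}-c|=0.
$$
The following lemma is proved at the end of the section.

\begin{lemma}\label{l:blow}
Let $\kappa>0$, and let $g_j$ be measurable functions with
$$
\sup_j\int_\Omega\jb{Du_j}^{-\kappa}|g_j|\,dx<\infty.
$$
After passing to a subsequence, there is a finite measurable function $\bar g$ such that the following holds for a.e.\ $a$. If $\gamma(y,\xi)$ is continuous, vanishes for $y\notin Q(0,2)$, and satisfies $|\gamma|\le C\jb\xi^{-\kappa}$, then
\begin{equation}\label{blow}
\Lim\int\gamma(y,Dv(y))\,g_j(a+\ep y)\,dy=\bar g(a)\int\gamma(y,Ay)\,dy .
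\end{equation}
\end{lemma}

{\sc Step 1.} We claim that for a.e.\ $a$,
\begin{equation}\label{small}
\limsup_{\ep\to0}\limsup_{j\to\infty}\|v\|_{W^{2,n-2}(Q_0)}<\infty,\qquad\Lim\E(v-q_A)=0 .
\end{equation}
Clearly $\Lim\|v-q_A\|_{W^{1,1}(Q_0)}=0$. The functions $e_j=1+|D^2u_j|^{n-2}$ converge weakly* to a measure, which has finite density at a.e.\ $a$. With the Poincar\'e inequality this gives the first assertion. For the second we must show that
$$
\Lim\int_{Q_0}\theta(Dv-Ay)\,e_j(a+\ep y)\,dy=0 .
$$

Fix a nonnegative $\eta_1\in C_c(Q(0,2))$ with $\eta_1=1$ on $Q_0$. If $n\ge4$, apply Lemma \ref{l:blow} with $g_j=e_j$, $\kappa=1/2$ and $\gamma=\eta_1(y)\theta(\xi-Ay)$. The right hand side of \eqref{blow} is then zero.

If $n=3$, the sequence $e_j$ is equi-integrable, so we may assume that $e_j\to e$ weakly in $L^1$. As $\theta$ is bounded, the integral converges for $j\to\infty$ to
$$
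\int_{Q_0}\theta(Dv_\ep-Ay)\,e(a+\ep y)\,dy.
$$
This tends to zero with $\ep$ if $a$ is also a Lebesgue point of $e$.

{\sc Step 2.} Suppose that $N$ has order at most $n-1$. For a.e.\ $a$,
$$
\limsup_{\ep\to0}\limsup_{j\to\infty}\int_{Q_0}f(D^2v)\,dy\le|Q_0|\,\mu'(a).
$$
By \eqref{small} we can apply Lemma \ref{l:lower} to a diagonal sequence $v_{j_k,\ep_k}$. Since $N^+\le f$, this gives \eqref{goal}. From now on we assume \eqref{normal}.

{\sc Step 3.} The functions
$$
(\beta\det D^2u_j)^+\le f(D^2u_j)+|N'(D^2u_j)|
$$
are bounded in $L^1$. By Lemma \ref{l:oneside}, after shrinking $\Omega$, we can apply Lemma \ref{l:blow} with $\kappa=5/2$ to $\det D^2u_j$ and to $|\det D^2u_j|$. Denote the resulting functions by $\bar d$ and $\bar d_*$.

Fix $\eta\in C_c^\infty(Q_0)$ with $\eta\ge0$ and $\int\eta=1$. Let $a$ be a point at which \eqref{small} and \eqref{blow} hold, and let $E\ge1$ exceed $|A|$ and the first limit in \eqref{small}. Given $\tau>0$, apply Lemma \ref{l:main} to $v$, and pass to the limit using \eqref{small} and \eqref{blow}. In the first term on the right of \eqref{main} we insert the factor $\eta_1$. We obtain
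$$
|\bar d(a)-\det A|\int\eta\,\psi_L(Ay)\,dy\le C(n)\,\tau\,\bigl(\bar d_*(a)+|\det A|\bigr).
$$
The integral on the left has a positive lower bound independent of $L\ge1$. Letting $\tau\to0$, we conclude that
\begin{equation}\label{iddet}
\bar d(a)=\det A .
\end{equation}

{\sc Step 4.} The minors $M(D^2u_j)$ of order $l\le n-2$ are bounded in $L^1$. Let $\overline M$ be the corresponding functions from Lemma \ref{l:blow}. Choose $G\in C_c^\infty(\rn,\rn)$ with $G(\xi)=\xi$ near $A\overline Q_0$. By \eqref{small}, the maps $G\circ Dv$ are bounded in $W^{1,n-2}(Q_0)$ and tend to $Ay$ in $L^1$, in the sense of the double limit. By the continuity of minors,
$$
\Lim\int\eta\,M(D(G\circ Dv))\,dy=M(A).
$$
The Cauchy--Binet formula gives
$$
M(D(G\circ Dv))=\sum_{M'}c_{M'}(Dv)\,M'(D^2v),
$$
where $M'$ runs over the minors of order $l$ and $c_{M'}\in C_c(\rn)$. On $A\overline Q_0$ we have $c_M=1$, and the other coefficients vanish. So \eqref{blow} yields
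\begin{equation}\label{idmin}
\overline M(a)=M(A).
\end{equation}

{\sc Step 5.} Take $\chi\in C_c(\rn)$ with $0\le\chi\le1$ and $\chi=1$ on $A\overline Q_0$. Since $f\ge N^+$, we have $f(D^2v)\ge\chi(Dv)N(D^2v)$. By \eqref{normal}, \eqref{blow}, \eqref{iddet} and \eqref{idmin}, for a.e.\ $a$,
$$
\mu'(a)=\Lim\int\eta f(D^2v)\,dy\ge\Lim\int\eta\,\chi(Dv)N(D^2v)\,dy=N(A).
$$
This proves \eqref{goal} and the theorem. \qed

\begin{proof}[Proof of Corollary \ref{c:MA}]
Theorem \ref{t:lsc} with $f=|\det|$ shows that $\det D^2u\in L^1(\Omega)$. Now apply it on an open set $U\subset\Omega$ with $f=(c\pm\det)^+$, where $c>0$. This gives
$$
\int_U(c\pm\det D^2u)\,dx\le\int_U(c\pm g)\,dx+\sup_j\int_\Omega(|\det D^2u_j|-c)^+dx .
$$
By equi-integrability the last term tends to zero as $c\to\infty$. Hence $\int_U\det D^2u=\int_Ug$ for all $U$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:blow}]
Push the measures $\jb{Du_j}^{-\kappa}g_j\,dx$ forward by $x\mapsto(x,Du_j(x))$. Along a subsequence they converge weakly* to a finite signed measure $\nu$ on $\Omega\times\rn$, and $\jb{Du_j}^{-\kappa}|g_j|\,dx$ converges weakly* to a measure $\pi$ on $\Omega$. Let $\lambda$ be the image of Lebesgue measure under $x\mapsto(x,Du(x))$. Decompose
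$$
\nu=m(x)\lambda+\nu^s,\qquad m\in L^1(\Omega),\quad\nu^s\perp\lambda,
$$
and put $\bar g=\jb{Du}^\kappa m$.

We first show that for a.e.\ $a$,
\begin{equation}\label{dens}
\lim_{\delta\to0}\limsup_{\ep\to0}\ep^{-n}|\nu^s|\bigl(Q(a,2\ep)\times B(Du(a),\delta)\bigr)=0 .
\end{equation}
Given $\tau>0$, there is an open set $O\subset\Omega\times\rn$ of full $\lambda$-measure with $|\nu^s|(O)<\tau$. For a.e.\ $a$ we have $(a,Du(a))\in O$. The left hand side of \eqref{dens} is then at most a constant times the upper density at $a$ of the projection of $|\nu^s|\big|_O$ to $\Omega$. By the maximal inequality, it exceeds a given $c>0$ only on a set of measure at most $C\tau/c$. Letting $\tau\to0$ proves \eqref{dens}.

Let $a$ be a Lebesgue point of $m$ at which \eqref{dens} holds, $\pi$ has finite density, and $v_\ep\to q_A$ in $W^{2,1}_{\rm loc}$. Take $\chi\in C_c(B(Du(a),\delta))$ with $0\le\chi\le1$ and $\chi=1$ on $B(Du(a),\delta/2)$. Split the integral in \eqref{blow} using the factors $1-\chi(Du_j)$ and $\chi(Du_j)$.

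Where $\chi(Du_j)\ne1$, we have $|\gamma(y,Dv)|\le C_\delta\,\ep^\kappa\jb{Du_j}^{-\kappa}$. The upper limit in $j$ of the absolute value of the first part is thus at most
$$
C_\delta\,\ep^{\kappa-n}\pi\bigl(\overline{Q(a,2\ep)}\bigr),
$$
which tends to zero with $\ep$.

As $j\to\infty$, the second part converges to
$$
\ep^{-n}\int\gamma\Bigl(\frac{x-a}\ep,\frac{\xi-Du(a)}\ep\Bigr)\chi(\xi)\jb\xi^\kappa\,d\nu(x,\xi).
$$
The contribution of $m\lambda$ is
$$
\int\gamma(y,Dv_\ep(y))\,\bigl(\chi(Du)\jb{Du}^\kappa\bigr)(a+\ep y)\,m(a+\ep y)\,dy .
$$
The factor in front of $m$ is bounded and converges in measure to $\gamma(y,Ay)\jb{Du(a)}^\kappa$. So this contribution tends to the right hand side of \eqref{blow} as $\ep\to0$. By \eqref{dens}, the contribution of $\nu^s$ vanishes if we let $\ep\to0$ and then $\delta\to0$.
\end{proof}

\end{document}
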